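\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fE}{\mathfrak E}
\newcommand{\Dr}{D_{\rm red}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
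\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Isospectral Sets of Matrix-Valued Schr\"odinger Operators]{Classification and Connectedness of the Isospectral Sets of Periodic Matrix-Valued Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\frac{d^2}{dx^2}I_m+Q$ in $L^2(\R)^m$, where $Q$ is a periodic, self-adjoint, locally square integrable $m\times m$ matrix. We determine the set of all potentials with the same Floquet multipliers as $Q$. Nothing is assumed about the spectral curve, which may be reducible, singular, nonreduced, and of infinite genus. Up to constant unitary conjugation, the isospectral potentials correspond bijectively to triples consisting of a flat unitary bundle on one half of the normalized curve, a lattice at each singular point of that half, and a datum at infinity given by an inner matrix function. The last datum occurs precisely when distinct multipliers coalesce exponentially fast as the energy tends to $-\infty$.

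We also prove that every isospectral set is path connected.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The real periodic potentials that share the spectrum of a given Hill operator form a torus, with one circle for each open gap \cite{GT84}, \cite{MO75}, \cite{MT76}. For $m\times m$ potentials with $m\ge2$ much less is known. Gesztesy, Kiselev, and Makarov \cite{GKM02} singled out the determination of the isospectral set as an open problem, and observed that compactness was its only known property. Here we solve this problem for Schr\"odinger operators with arbitrary periodic self-adjoint $L^2$ potentials.

We first recall some earlier work. Compactness is due to Carlson \cite{Ca00}, who also studied the map from the potential to the monodromy matrix \cite{Ca04}. Borg-type theorems appear in \cite{CGHL00}, and classes of finite-band matrix potentials are constructed in \cite{Du85}, \cite{GS03}. Direct Floquet theory is treated in \cite{YS75}, and the Riemann surface of the multipliers, with its real and complex branch points, in \cite{BBK06}, \cite{CK06}. The inverse problem on a compact interval is solved in \cite{CK09}, while the recent account \cite{Ko24} still lists the periodic one as open. Closest to our subject is Schmidt's memoir \cite{Sc96}. It describes the isospectral sets of smooth periodic first-order systems by divisors on curves of infinite genus, and includes singular curves. There the leading coefficient has distinct eigenvalues, so that the multipliers separate at high energies. For the Schr\"odinger operator $m$ multipliers have the same leading asymptotics, and they need not separate at any order.

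We now describe our principal results. Let $Q=Q^*\in L^2(\R/\mathbb Z)^{m\times m}$ and $H_Q=-d^2/dx^2+Q$. Let $Y(z,x)$ be the matrix that takes $(u(0),u'(0))$ to $(u(x),u'(x))$ for solutions of $-u''+Qu=zu$, and put
\begin{equation}
D_Q(z,\tau)=\det(I_{2m}-\tau Y(z,1)),\qquad \Iso(Q_0)=\{Q\,|\,D_Q=D_{Q_0}\}.
\end{equation}
The set $\Iso(Q_0)$ carries the $L^2$ topology, and $U(m)$ acts on it by conjugation. Adding a constant, we assume $H_{Q_0}\ge I$. Let $X_+$ be the reduced curve $\{D_{Q_0}=0,\ |\tau|<1\}$ and $\cR$ its normalization. The components $\cR_j$ of $\cR$ are bordered Riemann surfaces. We write $b_j\le\infty$ for the first Betti number of $\cR_j$ and $r_j$ for its multiplicity in $D_{Q_0}$. If $\tau_i(\kappa)$ are the \emph{distinct} roots of $D_{Q_0}(-\kappa^2,\cdot)$ in the unit disk, we put
\begin{equation}\label{delta}
\delta=\liminf_{\kappa\to\infty}\frac1\kappa\sum_{i\ne i'}\log\frac1{|1-\tau_i(\kappa)/\tau_{i'}(\kappa)|}\in[0,\infty).
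\end{equation}
Three kinds of data enter the classification.
\begin{itemize}
\item A \emph{flat unitary bundle} $\alpha$ on $\cR$, of rank $r_j$ on $\cR_j$. Its Hardy space is denoted by $H^2(\alpha)$.
\item A \emph{lattice} $L_p$ at each singular point $p$ of $X_+$. This is a module, over the local ring of $X_+$ at $p$, of germs of sections of $\alpha$ at the points of $\cR$ over $p$, whose values span the fibers at these points. The lattices at $p$ form a finite-dimensional variety.
\item A \emph{tail} $\cN$. This is a closed subspace of $H^2(\alpha)$ that is invariant under multiplication by $\tau\cos(tz^{1/2})$, $0\le t\le1$, contains $\tau^nH^2(\alpha)$ for some $n$, and has no common inner factor. Tails are described by $m\times m$ inner divisors of $e^{i\delta k}I_m$, where $k=z^{1/2}$ (cf.~Lemma~\ref{l5.2}).
\end{itemize}
Our main result is the following (cf.~Theorem~\ref{t5.1}).

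\begin{theorem}\label{t1.1}
For every $Q_0$ there is a canonical bijection between $\Iso(Q_0)/U(m)$ and the set of isomorphism classes of triples $(\alpha,(L_p)_p,\cN)$. In particular, the lattices and the tail can be prescribed arbitrarily and independently.
\end{theorem}

We call a potential \emph{split} if each $L_p$ consists of all germs and $\cN=H^2(\alpha)$. Concerning the topology we prove the following (cf.~Theorems~\ref{t5.3} and \ref{t5.4}).

\begin{theorem}\label{t1.2}
For every $Q_0$ the compact set $\Iso(Q_0)$ is path connected. The classes of split potentials form a subset of $\Iso(Q_0)/U(m)$ homeomorphic to $\prod_j\big(U(r_j)^{b_j}/U(r_j)\big)$, where $U(r_j)$ acts by simultaneous conjugation. All potentials in $\Iso(Q_0)$ are split if and only if $X_+$ is nonsingular and $\delta=0$.
\end{theorem}

Nontrivial lattices and tails already occur for diagonal $2\times2$ potentials $Q_0$ (cf.~Remark~\ref{r5.6}). Away from the split potentials we do not put a topology on the triples, and we do not treat Dirac-type or Jacobi operators.

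The use of Hardy spaces follows the scalar theory of Sodin and Yuditskii \cite{SY97}. Encoding an operator by a subspace, and singular curves by torsion-free sheaves, is familiar from \cite{SW85}; see also \cite{KV12}, \cite{MM79} for algebraic curves. Hardy spaces of flat unitary bundles appear as operator models in \cite{AD76}, and modules over singular curves in \cite{AKM12}. What allows us to dispense with assumptions on the curve is Theorem~\ref{t3.3}. It states that every subspace that is outgoing, in a sense modeled on \cite{LP67}, comes from an isospectral $L^2$ potential.

Section~\ref{s2} collects the Floquet theory we need, and Section~\ref{s3} proves the theorem on outgoing subspaces. Section~\ref{s4} develops the function theory on $\cR$. The principal Section~\ref{s5} contains the classification and the connectedness theorem.

\section{Periodic Matrix-Valued Schr\"odinger Operators}\label{s2}

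The following is assumed throughout.

\begin{hypothesis}\label{h2.1}
Let $m\in\mathbb N$ and $Q_0=Q_0^*\in L^2(\R/\mathbb Z)^{m\times m}$, with $H_{Q_0}\ge I$.
\end{hypothesis}

We write $z=k^2$ with $\Im k\ge0$, and $k=i\kappa$ on the imaginary axis. The \emph{type} of an entire function $a(z)$ is the exponential type of $a(k^2)$, and $\cB_s$ is the class of entire functions of type at most $s$ that are bounded on $[0,\infty)$. The \emph{mean type} of a function $F(k)$ of bounded type in $\C_+$ is $\mt F=\limsup_{\kappa\to\infty}\kappa^{-1}\log|F(i\kappa)|$. It is additive on products of scalar functions. By Krein's theorem, an even entire function of bounded type in $\C_+$ has exponential type equal to its mean type. For these facts see \cite{Le96}, \cite{RR85}. \emph{Generic} means outside a countable set.

Let $L^2(a,b)\subset L^2(\R)^m$ consist of the functions supported in $[a,b]$, and let $L^2_+=L^2(0,\infty)$. Put $(Sf)(x)=f(x-1)$ and $J=\left(\begin{smallmatrix}0&-I_m\\I_m&0\end{smallmatrix}\right)$, so that $Y(\bar z,x)^*JY(z,x)=J$.

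Suppose $Q=Q^*$ is uniformly locally square integrable, not necessarily periodic, and $H_Q\ge0$. Then
\begin{equation}\label{wave}
\overline{\operatorname{span}}\,\{\cos(tH_Q^{1/2})L^2(x,\infty)\,|\,0\le t\le s\}=L^2(x-s,\infty),
\end{equation}
and likewise for left half-lines. One inclusion is finite propagation speed. The other holds because a solution of the wave equation that vanishes on $(x,\infty)\times[-s,s]$ vanishes on $(x-s,\infty)\times\{0\}$, as one sees by exchanging space and time (cf.~\cite{Be97}). By the Paley--Wiener theorem, if $a\in\cB_s$, then $a(H_Q)$ lies in the strongly closed span of the operators $\cos(tH_Q^{1/2})$, $0\le t\le s$.

\begin{lemma}\label{l2.2}
Let $Q_1,Q_2$ be two such potentials. If $U$ is unitary, $UH_{Q_1}=H_{Q_2}U$, and $UL^2_+=L^2_+$, then $U$ is a constant unitary matrix.
\end{lemma}
\begin{proof}
By \eqref{wave} and its reflection, $U$ commutes with the projections onto all half-lines. Hence it is multiplication by a matrix $U(x)$. It preserves the domain $W^{2,2}(\R)^m$, so $U(\cdot)\in W^{2,2}_{\rm loc}$. Comparing first-order terms gives $U'=0$.
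\end{proof}

For periodic $Q$, the transform $f_\tau(x)=\sum_n\tau^nf(x+n)$, $|\tau|=1$, takes $S$ to $\tau$. It takes $H_Q$ to the operator $H_Q(\tau)$ on $(0,1)$ with boundary conditions $u(0)=\tau u(1)$, $u'(0)=\tau u'(1)$. The eigenvalues of $H_Q(\tau)$, with algebraic multiplicities, are the zeros of $D_Q(\cdot,\tau)$. Thus $Q\in\Iso(Q_0)$ if and only if the pairs $(H_Q,S)$ and $(H_{Q_0},S)$ are unitarily equivalent.

The following standard estimates are uniform on bounded sets of potentials. One has $\|Y(z,1)\|\le C(1+|k|)e^{\Im k}$, and all roots of $D_Q(z,\cdot)$ satisfy $\big|\log|\tau|\big|=\Im k+O(1)$. For $\Im k\ge\kappa_0$ with $\kappa_0$ large, the Weyl solutions normalized by $\psi_\pm(k,0)=I_m$ satisfy, locally uniformly in $x$,
\begin{equation}\label{weyl}
\psi_\pm(k,x)=e^{\pm ikx}(I_m+O(1/k)).
\end{equation}
The same holds for the row equation $-\phi''+\phi Q=z\phi$.

\begin{lemma}[cf.~\cite{Ca00}, \cite{CK06}]\label{l2.3}
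$(i)$ $\Iso(Q_0)$ is compact.\\
$(ii)$ There are a positive sequence $(\gamma_n)\in\ell^2$ and a set $\cG=[0,\lambda_0]\cup\bigcup_{n\ge n_0}\cG_n$ with the following properties. Each $\cG_n$ is a union of $m^2$ closed intervals of radius $\gamma_n$ centered at points $\pi^2n^2+O(1)$. For $\lambda\in\Sigma:=(0,\infty)\setminus\cG$, all roots of $D_{Q_0}(\lambda,\cdot)$ are unimodular.
\end{lemma}
\begin{proof}
$(i)$ Expanding the perturbation determinant of $H_Q(1)$ to second order gives
\[
\log\frac{D_Q(-\kappa^2,1)}{(2-2\cosh\kappa)^m}=\frac1{2\kappa}\int_0^1\tr Q\,dx-\frac1{8\kappa^3}\int_0^1\tr Q^2\,dx+o(\kappa^{-3}).
\]
So the $L^2$ norm is constant on $\Iso(Q_0)$. Since $Y(z,1)$ is weakly continuous on bounded sets of potentials, $\Iso(Q_0)$ is weakly compact, and hence compact.

$(ii)$ For large real $k$ write $u=a+b$, $u'=ik(a-b)$. In these coordinates $Y(k^2,1)$ preserves $|a|^2-|b|^2$. One iteration of the Volterra equation shows that it equals $\diag(e^{iK},e^{-iK})+O(\ve(k)/k)$, where
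\[
K=kI_m-\frac1{2k}\int_0^1Q_0\,dx,\qquad \ve(k)=\frac1k+\Big\|\int_0^1e^{2ikx}Q_0\,dx\Big\|.
\]
An eigenvector with a nonunimodular eigenvalue has $|a|=|b|$. That eigenvalue is therefore within $O(\ve(k)/k)$ of the spectra of both $e^{iK}$ and $e^{-iK}$. This forces $k^2=\pi^2n^2+(\mu_i+\mu_j)/2+O(\ve(k))$ for some $n$ and some eigenvalues $\mu_i,\mu_j$ of $\int_0^1Q_0\,dx$. Take $\gamma_n=C\sup_{|k-\pi n|\le1}\ve(k)$, which is square summable by the Plancherel--P\'olya inequality.
\end{proof}

Next we turn to the spectral curve. Let $\widehat\cR$ be the normalization of the reduced curve $\{D_{Q_0}=0\}$. Its components $\widehat\cR_j$ are finite branched coverings of the $z$-plane. The map $(z,\tau)\mapsto(\bar z,1/\bar\tau)$ induces an antiholomorphic involution. By self-adjointness its fixed point set is $\partial\cR=\{|\tau|=1\}$, and this set meets every component by Lemma~\ref{l2.3}\,(ii). Thus $\widehat\cR_j$ is the double of the connected bordered surface $\cR_j=\widehat\cR_j\cap\{|\tau|<1\}$.

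Let $Q\in\Iso(Q_0)$. Self-adjointness gives $\dim\ker(I_{2m}-\tau Y(z,1))=r_j$ at generic points of $\partial\cR_j$, and hence at generic points of $\widehat\cR_j$. At such points $z$ is a semisimple eigenvalue of $H_Q(\tau)$ and $\tau^{-1}$ is a semisimple eigenvalue of $Y(z,1)$, both of multiplicity $r_j$. Moreover, $(H_Q,S)$ is unitarily equivalent to multiplication by $(z,\tau)$ in $\bigoplus_jL^2(\partial\cR_j;|d\tau|/2\pi)^{r_j}$. In particular, $H_Q$ is absolutely continuous, with multiplicity $2m$ on $\Sigma$. Over a generic $z\notin[1,\infty)$, the multiplicities $r_j$ of the points of $\cR$ add up to $m$.

For generic $z$ let $\tau_1,\dots,\tau_\ell$ be the distinct roots of $D_{Q_0}(z,\cdot)$, and put
\begin{equation}
\Dr(z,\tau)=\prod_{i=1}^\ell(1-\tau/\tau_i)=1+\sum_{i=1}^\ell a_i(z)\tau^i,\qquad\Delta(z)=\prod_{i\ne i'}(\tau_i-\tau_{i'}).
\end{equation}
Then $a_i\in\cB_i$, and $\Dr(H_Q,S)=0$ yields
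\begin{equation}\label{Sinv}
S^{-1}=-\sum_{i=1}^\ell a_i(H_Q)S^{i-1}.
\end{equation}
We use the following auxiliary functions.
\begin{itemize}
\item $d(z)=\Delta(z)\cos(t_0k)$, where $t_0\ge0$ is chosen so that the type of $d$ is a positive integer $N$. Then $d\in\cB_N$, and $\fd=\tau^Nd(z)$ is bounded on $\cR$.
\item $\fe=-\tau\,\partial_\tau\Dr=\prod_{\tau_i\ne\tau}(1-\tau/\tau_i)$, which is bounded on $\cR$.
\item $\fE(k)=\prod\fe(P)$, taken over the points $P\in\cR$ over $k^2$. It is bounded and analytic in $\C_+$, and $\mt\fE=-\delta$ by \eqref{delta}.
\item $\eta(z)$, a conformal map of the complement of a compact interval in $\Sigma$ onto $\D$, with $\eta(\infty)=0$. It is holomorphic on $\cR$, and $|\eta|\asymp(1+|z|)^{-1}$.
\end{itemize}

\begin{lemma}\label{l2.4}
Let $v\ge0$ be continuous and subharmonic on $\cR$, and let it tend to zero at each point of $\partial\cR$. If $v\le\log\big(C(1+|z|)^n/|\fd|\big)$ for some $C$ and $n$, then $v=0$.
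\end{lemma}
\begin{proof}
Extend $v$ by zero to $\widehat\cR$ and put $V(k)=\max_{z(P)=k^2}v(P)$. This is an even subharmonic function on $\C$ that vanishes for $k^2\in\Sigma$, and
\[
V(k)\le C'+2n\log(1+|k|)+N|\Im k|-\log|d(k^2)|.
\]
By Jensen's formula and the Cartwright--Levinson theorem, the mean of the right-hand side over $|k|=r$ is $o(r)$. Hence $V(k)=o(|k|)$.

Let $h(k)=\log|w+(w^2-1)^{1/2}|\ge0$ with $w=2\cos k$. This function is harmonic off $E=\{k\in\R\,|\,|\cos k|\le1/2\}$, and $h=|\Im k|+O(1)$. By Lemma~\ref{l2.3}, $V$ is bounded on $E$. In $\{\Re k>0\}\setminus E$ the subharmonic function $V-\ve h-\ve'\Re k$ tends to $-\infty$ at infinity. On the boundary it is bounded above independently of $\ve'$. Letting $\ve'\downarrow0$ shows that $V$ is bounded on $\R$. By the Phragm\'en--Lindel\"of principle it is bounded on $\C$, hence constant, hence zero.
\end{proof}

\section{Outgoing Subspaces and Isospectral Potentials}\label{s3}

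In this section $(H,S)$ is any pair unitarily equivalent to $(H_{Q_0},S)$.

\begin{definition}\label{d3.1}
A closed subspace $\cM$ is \emph{invariant} if $S\cos(tH^{1/2})\cM\subset\cM$ for $0\le t\le1$. It is \emph{outgoing} if, in addition, $\bigcap_nS^n\cM=\{0\}$ and $\bigcup_nS^{-n}\cM$ is dense.
\end{definition}

For instance, $L^2_+$ is outgoing for $(H_Q,S)$ whenever $Q\in\Iso(Q_0)$. Since $\cos(nt)$ is a polynomial of degree $n$ in $\cos t$, every invariant subspace satisfies
\begin{equation}\label{alg}
S^na(H)\cM\subset\cM,\qquad a\in\cB_n.
\end{equation}

Recall (cf.~\cite[Sect.~2]{GKM02}) that the $2m\times2m$ Weyl--Titchmarsh matrix $M$ of $H_Q$ at $x=0$ and the half-line matrices $M_\pm=\psi_\pm'(k,0)$ determine each other through
\begin{equation}\label{MM}
MJ\binom{I_m}{M_\pm}=\pm\frac12\binom{I_m}{M_\pm}.
\end{equation}
We begin with an existence result.

\begin{lemma}\label{l3.2}
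Let $M$ be a $2m\times2m$ Herglotz matrix that is analytic and self-adjoint on $(-\infty,1)$. Suppose
\begin{equation}\label{refl}
(2JM(z))^2=I_{2m},\qquad \Re M(\lambda+i0)=0\ \text{ for a.e. }\lambda\in\Sigma.
\end{equation}
Then there is a matrix $V$ with $VJV^*=J$ such that $V^*MV$ is the Weyl--Titchmarsh matrix of $H_Q$ for a uniformly locally square integrable $Q=Q^*$.
\end{lemma}
\begin{proof}
Let $\mathcal H^2$ be the Hardy space of the half-plane $\Im k>1$. If the total variations of a measure $\nu$ on the intervals $[n,n+1)$ are square summable, then $\int(t-k)^{-1}d\nu(t)$ is bounded in this half-plane and belongs to $\mathcal H^2$. Both bounds are controlled by the $\ell^2$ norm.

\emph{Step 1: Normalization.} By \eqref{refl}, $\Im M(\lambda+i0)>0$ a.e.~on $\Sigma$. For $c\ne0$, the function $h=c^*Mc$ thus has argument $\pi/2$ a.e.~on $\Sigma$ and is increasing on $(-\infty,1)$. Its exponential Herglotz representation reads
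\begin{equation}\label{exp}
h(z)=C(z-\mu)^\sigma(-z)^{-1/2}w(z),\qquad w(z)=\exp\int_\cG\frac{\xi(\lambda)-1/2}{\lambda-z}\,d\lambda,
\end{equation}
with $C>0$, $\mu\le0$, $\sigma\in\{0,1\}$, and $0\le\xi\le1$. Since $2k/(t^2-k^2)=(t-k)^{-1}-(t+k)^{-1}$ and $(\gamma_n)\in\ell^2$, the function $k(w-1)$ lies in $\mathcal H^2$, with a bound depending only on $\cG$. So $h(-\kappa^2)$ is either $-C\kappa+o(1)$ or $(C+o(1))/\kappa$.

By polarization, $2M(-\kappa^2)=-\kappa A+o(1)$ with $A\ge0$, and the compression of $2\kappa M$ to $\ker A$ has a positive definite limit $B$. Hence $|\det2M|\asymp\kappa^{2\operatorname{rank}A-2m}$. Now \eqref{refl} gives $|\det2M|=1$ and $MJM=-J/4$, so that $\operatorname{rank}A=m$ and $AJA=0$. By Witt's theorem we can choose $V$ to achieve $A=\diag(0,I_m)$. The identity $M_{1,2}^2-M_{1,1}M_{2,2}=I_m/4$ then gives $B=I_m$. Thus we may assume
\begin{equation}\label{norm}
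2\kappa\,g(-\kappa^2)\to I_m\ \text{ as }\kappa\to\infty,\qquad g:=M_{1,1}.
\end{equation}

\emph{Step 2: A uniform estimate.} Assume \eqref{refl} and \eqref{norm}. Then $g>0$ on $(-\infty,1)$. Put
\[
M_\pm=(M_{2,1}\mp\tfrac12)g^{-1}=g^{-1}(M_{1,2}\mp\tfrac12),
\]
so that \eqref{MM} holds. For $c=J\binom{I_m}{M_\pm}v$ one has $c^*Mc=\pm i\,v^*(\Im M_\pm)v$. Hence $\pm M_\pm$ are Herglotz matrices, with measures $\rho_\pm$ supported in $[1,\infty)$, and their sum is $-g^{-1}$.

For a unit vector $v$, the function $h=-v^*g^{-1}v$ has the form \eqref{exp} with $\sigma=1$, $\mu=0$, $C=2$. That is, $h=2ikw$. Therefore $g^{-1}+2ik\in\mathcal H^2$, and $\rho_\pm$ are absolutely continuous on $\Sigma$. If $\lambda$ is the center of one of the intervals in $\cG_n$, then $|\log w(\lambda+i\gamma_n)|\le C$. The measure of $h$ assigns to this interval at most $2\gamma_n\Im h(\lambda+i\gamma_n)\le Cn\gamma_n$. Thus $\|\rho_\pm(\cG_n)\|\le Cn\gamma_n$, and similarly $\|\rho_\pm([0,\lambda_0])\|\le C$.

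By \eqref{refl}, $M_++M_-=2g^{-1}M_{1,2}$ is self-adjoint a.e.~on $\Sigma$, so $\rho_+=\rho_-$ there. It follows that
\[
M_+(z)+M_-(z)=2\beta+\int_\cG\frac{d(\rho_+-\rho_-)(\lambda)}{\lambda-z},\qquad\beta=\beta^*.
\]
The integral is in $\mathcal H^2$, because $2t/(t^2-k^2)=(t-k)^{-1}+(t+k)^{-1}$. Consequently,
\begin{equation}\label{unif}
\|M_\pm-\beta\mp ik\|_{\mathcal H^2}\le C_0,
\end{equation}
where $C_0$ depends only on $\cG$. A further congruence, with $V^*=\left(\begin{smallmatrix}I_m&0\\-\beta&I_m\end{smallmatrix}\right)$, makes $\beta=0$.

\emph{Step 3: Construction of $Q$.} We use Simon's equation for the $A$-function \cite{Si99}. Write $M_+=ik-\int_0^\infty A_0(t)e^{2ikt}dt$. Then $A_0=A_0^*$, and the norm $\|e^{-3t}A_0\|_{L^1}+\|e^{-3t}A_0\|_{L^2}$ is bounded in terms of $C_0$. This is an algebra norm for convolution on $(0,\infty)$. By contraction, the equation
\[
A_x=A_0(\cdot+x)+\int_0^x(A_y*A_y)(\cdot+x-y)\,dy
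\]
has a self-adjoint solution for $0\le x\le\ve$, where $\ve>0$ and the norm of $A_x$ are controlled by $C_0$. Put
\[
Q(x)=A_0(x)+\int_0^x(A_y*A_y)(x-y)\,dy,\qquad u(k,x)=-\int_0^\infty A_x(t)e^{2ikt}dt.
\]
Then $Q=Q^*$ is bounded in $L^2(0,\ve)$, and $u$ is bounded for $\Im k\ge2$, both in terms of $C_0$. Differentiation gives $u'=Q-2iku-u^2$. So $M_+(z,x):=ik+u(k,x)$ solves the Riccati equation $M_+'+M_+^2=Q-z$.

Let $Y$ be the fundamental matrix of $Q$, and put $\widetilde M(z)=Y(z,\ve)M(z)Y(\bar z,\ve)^*$. This function is analytic off $[1,\infty)$, self-adjoint on $(-\infty,1)$, and satisfies \eqref{refl}. It satisfies \eqref{MM} with $M_\pm$ replaced by their Riccati evolutions $M_\pm(z,\ve)$. The standard estimates for $Y$ give $M_-(z,\ve)=-ik+O(1)$ for $\Im k\ge\kappa_1$, with $\kappa_1$ large. Hence $\widetilde M=O(k)$ there, and $\widetilde M$ satisfies \eqref{norm}.

We claim that $\widetilde M$ is a Herglotz matrix. Fix $c$, let $y(z)=Y(\bar z,\ve)^*c$, and let $v$ be the negative part of $\Im\big(y(\bar z)^*M(z)y(z)\big)$ in $\C_+$. Near a real point, $y(\bar z)^*M(z)y(z)$ is the Cauchy transform of a positive measure plus a real analytic function. So $v$ tends to zero on $\R$. In the half-strip $\Re k>0$, $0<\Im k\le\kappa_1$, the bound $v\le|y(\bar z)-y(z)|\,\|M(z)\|\,|y(z)|$ is polynomial in $k$. The Phragm\'en--Lindel\"of principle in this half-strip gives $v=O(|z|^{1/2})$ in all of $\C_+$. The same principle in $\C_+$ gives $v=0$.

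Thus Step 2 applies to $\widetilde M$, and $\beta=0$ because $u(i\kappa,\ve)\to0$. We can therefore repeat the construction with the same $\ve$. This yields a uniformly locally square integrable $Q$ on $(0,\infty)$, with $M_+(z,x)=ik+O(1)$ uniformly in $x$. For large $\Im k$ the solution of $\psi'=M_+(z,x)\psi$ decays exponentially, so $M_+$ is the half-line Weyl--Titchmarsh matrix of $Q$. The left half-line is treated by reflection.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{t3.3}
Assume Hypothesis~\ref{h2.1} and let $\cM$ be outgoing. Then there are $Q\in\Iso(Q_0)$ and a unitary operator $U$ such that
\begin{equation}
UHU^*=H_Q,\qquad USU^*=S,\qquad U\cM=L^2_+.
\end{equation}
The class $[\cM]$ of $Q$ in $\Iso(Q_0)/U(m)$ is uniquely determined.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma~\ref{l2.2}. Let $\Pi$ be the orthogonal projection onto $\cM$, and let $R=(H-z_0)^{-1}$ for a generic $z_0<0$.

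\emph{Step 1: The rank of $(I-\Pi)R\Pi$ is at most $m$.} We may identify $S$ with multiplication by $\tau$ in $L^2(\partial\D;\mathcal K)$, and $\cM$ with $H^2(\D;\mathcal K)$. The function $a(z)=(k-\sin k)/k^3$ belongs to $\cB_1$ and decreases strictly to zero on $[0,\infty)$. By \eqref{alg} and self-adjointness, $a(H)$ is multiplication by $B(\tau)=B_1^*\tau^{-1}+B_0+B_1\tau$. For a.e.~$\tau$, the operator $B(\tau)$ is unitarily equivalent to $a(H_{Q_0}(\tau))$. So $B_0$ and $B_1$ are compact.

Consequently $B(\tau)-a(z)$ is an analytic Fredholm family of index zero on $\widehat\cR_j\cap\{a(z)\ne0\}$. Its kernel has dimension $r_j$ a.e.~on $\partial\cR_j$, and therefore at generic points. It follows that
\[
\Dr(z_0,\tau)H^2+\tau(B(\tau)-a(z_0))H^2
\]
has codimension $m$ in $H^2(\D;\mathcal K)$. Indeed, the quotient by the first summand is given by evaluation at the points of $\cR$ over $z_0$. Now $R$ maps both summands into $\cM$. This follows from \eqref{alg}, applied to the difference quotients of $a$ and of the $a_i$ at $z_0$, and from $\Dr(H,S)=0$. Hence
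\[
\Pi R-R\Pi=EJ_nE^*
\]
with $n\le m$, an injective map $E$ on $\C^{2n}$, and the $2n\times2n$ analog $J_n$ of $J$.

\emph{Step 2: Wave packets.} Take a small arc of $\partial\cR$ on which $\tau=e^{i\theta}$ is a coordinate and $w=(z-z_0)^{-1}$ satisfies $w'(\theta)\ne0$. On its spectral subspace, $e^{-itR}=\sum_lc_l(t)S^l$, where $c_l(t)$ are the Fourier coefficients of $e^{-itw(\theta)}$ times a smooth cutoff. Integration by parts gives $c_l(t)=O((|l|+|t|)^{-2})$ if $ltw'\ge0$ or if $l$ stays bounded. Both $\bigcup S^{-l}\cM$ and $\bigcup S^l\cM^\perp$ are dense. So for $f$ in this spectral subspace,
\[
\|(I-\Pi)e^{-itR}f\|\to0\ \text{ as }tw'\to-\infty,\qquad\|\Pi e^{-itR}f\|\to0\ \text{ as }tw'\to+\infty.
\]
Hence the strong limits $\Pi_\pm$ of $e^{itR}\Pi e^{-itR}$ as $t\to\pm\infty$ exist, and $\Pi_+-\Pi_-$ is unitary.

Let $E(w)$ represent $E$ in the direct integral that diagonalizes $R$, taken with respect to $dw$. For a dense set of $f$, Plancherel's theorem gives
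\begin{align*}
(f,(\Pi_+-\Pi_-)f)&=-i\int_\R(E^*e^{-itR}f,J_nE^*e^{-itR}f)\,dt\\
&=-2\pi i\int(f(w),E(w)J_nE(w)^*f(w))\,dw.
\end{align*}
So $2\pi E(w)J_nE(w)^*$ is unitary for a.e.~$w$. Over $\Sigma$ the fibers have dimension $2m$. Therefore $n=m$, and $\det(2\pi E(w)^*E(w))=1$ a.e.~over $\Sigma$.

\emph{Step 3: The Weyl--Titchmarsh matrix.} Put $E_z=(H-z_0)(H-z)^{-1}E$. Then $[\Pi,(H-z)^{-1}]=E_zJE_{\bar z}^*$. This commutator anticommutes with $\Pi-\frac12$. Hence there is a matrix $M(z)=M(\bar z)^*$ with
\begin{equation}\label{PE}
(\Pi-\tfrac12)E_z=E_zJM(z),
\end{equation}
and $(2JM)^2=I_{2m}$. Substituting $E_z=E+(z-z_0)(H-z)^{-1}E$ in \eqref{PE} gives
\begin{equation}\label{gram}
M(z)=M(z_0)+E^*\big((z-z_0)^{-1}-R\big)^{-1}E,\qquad E_\zeta^*E_z=\frac{M(z)-M(\zeta)^*}{z-\bar\zeta}.
\end{equation}
Thus $M$ is a Herglotz matrix, analytic off $[1,\infty)$, and $\Im M(\lambda+i0)=\pi E(w)^*E(w)$. By Step 2, $\det(2\Im M)=1=|\det2M|$ a.e.~on $\Sigma$. For $A=A^*$ and $B>0$, one has $|\det(A+iB)|=\det B$ only if $A=0$. So \eqref{refl} holds.

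The ranges of the $E_z$ span the whole space. Indeed, their orthogonal complement reduces $H$ and $\Pi$, and these operators commute on it. So it is the sum of a subspace of $\cM$ and a subspace of $\cM^\perp$, both reducing $H$. By \eqref{Sinv}, the first lies in $\bigcap S^n\cM=\{0\}$. By the adjoint identity, the second lies in $\bigcap S^{-n}\cM^\perp=\{0\}$.

Replacing $E$ by $EV$ replaces $M$ by $V^*MV$. By Lemma~\ref{l3.2} we may thus assume that $M$ is the Weyl--Titchmarsh matrix of some $H_Q$. Let $G$ be the Green's matrix of $H_Q$. The maps $E_z^Q=(G(z,\cdot,0),\partial_yG(z,\cdot,0))$ span $L^2(\R)^m$. They satisfy \eqref{PE} with the projection onto $L^2_+$, and the second identity in \eqref{gram}. Therefore $E_zc\mapsto E_z^Qc$ extends to a unitary $U$ with $U\cM=L^2_+$. By the resolvent identity, $UHU^*=H_Q$.

\emph{Step 4: Periodicity.} Let $\widetilde S=USU^*$. By invariance and \eqref{wave}, $\widetilde SL^2(-i,\infty)\subset L^2(1-i,\infty)$ for $i\ge1$. Since $a_i(H_Q)L^2_+\subset L^2(-i,\infty)$, formula \eqref{Sinv} gives $\widetilde S^{-1}L^2_+\subset L^2(-1,\infty)$. Hence $W=\widetilde SS^{-1}$ maps $L^2_+$ onto itself. It intertwines $H_{Q(\cdot-1)}$ and $H_Q$, so it is a constant unitary matrix by Lemma~\ref{l2.2}.

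The fibers of $(H_Q,WS)$ have the same eigenvalues as those of $(H_{Q_0},S)$, for a.e.~$\tau$ and then, by continuity, for all $\tau$. At $\tau=1$ the boundary conditions are $u(1)=Wu(0)$, $u'(1)=Wu'(0)$. An eigenvalue $e^{i\theta}$ of $W$ thus produces eigenvalues $(2\pi n+\theta+o(1))^2$. Those of $H_{Q_0}(1)$ are $(2\pi n+o(1))^2$. So $W=I_m$, $Q$ is periodic, and $Q\in\Iso(Q_0)$.
\end{proof}

Step 2 is a version of the relation between dynamical and spectral reflectionlessness, established for scalar operators in \cite{BRS10}. We also need the following continuity property.

\begin{lemma}\label{l3.4}
If $\cM_n$ and $\cM$ are outgoing and their projections satisfy $\Pi_n\to\Pi$ strongly, then $[\cM_n]\to[\cM]$.
\end{lemma}
\begin{proof}
Take $Q_n,U_n$ from Theorem~\ref{t3.3}. By compactness it suffices to treat the case where $Q_n\to Q$ and $U_n\to U$ weakly. Let $\Pi_0$ project onto $L^2_+$. The resolvents of $H_{Q_n}$ converge in norm, so $U$ intertwines $(H,S,\Pi)$ with $(H_Q,S,\Pi_0)$. The commutators $[\Pi_0,(H_{Q_n}-z_0)^{-1}]$ converge in norm to an operator of finite rank. Hence we may pass to the limit in $[\Pi_n,R]=U_n^*[\Pi_0,(H_{Q_n}-z_0)^{-1}]U_n$, which gives $[\Pi,R]=U^*U[\Pi,R]$. The range of $[\Pi,R]$ is cyclic for $H$ by Step 3 above, so $U^*U=I$. The two pairs have equal finite multiplicities, so $U$ is unitary. Thus $Q$ represents $[\cM]$.
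\end{proof}

\section{Hardy Spaces on the Spectral Curve}\label{s4}

Write $\cR_j=\D/\Gamma_j$, where $\Gamma_j$ is a free group on $b_j$ generators. A flat unitary bundle $\alpha$ is a family of homomorphisms $\Gamma_j\to U(r_j)$. Its sections are the functions on $\D$ with $s\circ\gamma=\alpha(\gamma)s$. By Lemma~\ref{l2.4}, applied to a harmonic measure, the arcs of $\partial\D$ over $\partial\cR_j$ have full measure.

Let $H^2(\alpha)$ consist of the sections that lie in $H^2(\D)^{r_j}$ for each $j$ and satisfy
\[
\|s\|^2=\frac1{2\pi}\int_{\partial\cR}|s|^2\,|d\tau|<\infty.
\]
The Green's function of $\cR_j$ is dominated by the pullback of that of the $\tau$-disk. Comparing normal derivatives shows that the least harmonic majorant of $|s|^2$ is at most $2\|s\|^2/(1-|\tau|)$. Thus $H^2(\alpha)$ is a closed invariant subspace of $L^2(\partial\cR;\alpha)$, where $(H,S)$ is multiplication by $(z,\tau)$. An invariant subspace $\cM\subset H^2(\alpha)$ whose boundary values span a.e.~fiber is outgoing, since the closure of $\bigcup\tau^{-n}\cM$ is invariant under $L^\infty(\partial\cR)$.

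We call $\cM\subset H^2(\alpha)$ \emph{primitive} if it has no common inner factor. This means that, for each $j$, its elements generate $H^2(\D)^{r_j}$ as a shift invariant subspace. If $\cM$ spans every fiber over $\cR$, then by the Beurling--Lax theorem \cite{RR85} it generates $\Theta H^2(\D)^{r_j}$, with $\Theta$ inner and everywhere invertible. Uniqueness in that theorem shows that $\|\Theta^{-1}\|$ is single-valued on $\cR_j$. We then have the criterion
\begin{equation}\label{crit}
\|\Theta^{-1}\|\le C(1+|z|)^n/|\fd|\quad\Longrightarrow\quad\Theta\text{ is constant}.
\end{equation}
Indeed, $\fd$ is holomorphic across $\partial\cR$, so $\Theta^{-1}$ is of Smirnov class near each boundary point. Its boundary values are unitary. So Lemma~\ref{l2.4} applies to $\log\|\Theta^{-1}\|$.

\begin{lemma}\label{l4.1}
$(i)$ Let $d(z_0)\ne0$, and let vectors $v_P\in\alpha_P$ with $|v_P|\le1$ be given at the points $P\in\cR$ over $z_0$. Then there is $s\in H^2(\alpha)$ with
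\[
s(P)=\fd(P)v_P,\qquad\|s\|+\sup|s|\le C(1+|z_0|)^5,
\]
where $C$ is independent of $\alpha$ and $z_0$.\\
$(ii)$ Arbitrary finite jets at the points of $\cR$ over any $z_1$ are attained in $H^2(\alpha)$.\\
$(iii)$ $H^2(\alpha)$ is primitive.
\end{lemma}
\begin{proof}
$(i)$ Extend $\alpha$ to $\widehat\cR$ by reflection. We use the following case of Ohsawa's extension theorem \cite{Oh88}. Let a flat unitary bundle be given on an open Riemann surface, together with a holomorphic function $f$ with simple zeros $P$. Then there is a bundle-valued holomorphic $1$-form $\omega$ with $\omega(P)=v_P\,df$ and $\int|\omega|^2(1+|f|^2)^{-2}\le C\sum|v_P|^2$, where $C$ is absolute.

Take $f=z-z_0$ on $\widehat\cR$ and write $\omega=w\,dz$. The section $d(z)w$ is holomorphic, since $d$ vanishes at each branch point at least to the order of $dz$. The sum of $|d(z)w|^2$ over the fiber is subharmonic in $z$. The mean value inequality on unit disks gives
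\[
|d(z)w|\le C(1+|z-z_0|^2)e^{N\Im k}.
\]
Take $s=(\eta/\eta(z_0))^3\fd w$, and note that $\eta\in L^2(\partial\cR)$.

$(ii)$ Let $\mathcal W$ be the $\C[z]$-module of holomorphic sections on $\widehat\cR$ that are bounded by a polynomial times $e^{N\Im k}$. The germs of sections along the fiber over $z_1$ form a free module of rank $2m$ over the convergent power series in $z-z_1$. By the construction in $(i)$, $\mathcal W$ contains $2m$ generically independent sections. Choose them so that their determinant has least order at $z_1$. If this order were positive, a nontrivial linear combination could be divided by $z-z_1$ within $\mathcal W$, which would lower the order. So these sections form a basis, and $\mathcal W$ attains all jets. It remains to multiply by the zero-free function $\eta^n\tau^N$, with $n$ large.

$(iii)$ By $(ii)$, all fibers are spanned. Since $\sup|\Theta^{-1}s|=\sup|s|$, part $(i)$ gives the bound in \eqref{crit}.
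\end{proof}

Next we construct the spectral representation of a potential $Q\in\Iso(Q_0)$. A \emph{frame} of $Q$ is a holomorphic family of $r_j\times m$ matrices $\phi(P,x)$, $P\in\cR_j$, automorphic with respect to some $\alpha$, such that
\begin{equation}\label{row}
-\phi''+\phi Q=z\phi,\qquad\phi(P,x+1)=\tau\phi(P,x).
\end{equation}
We also require that $\phi$ be bounded in $L^2(0,1)$, and that its rows be orthonormal there a.e.~on $\partial\cR$. The map
\[
f\mapsto\hat f(P)=\int_\R\phi(P,x)f(x)\,dx
\]
is then unitary onto $L^2(\partial\cR;\alpha)$ and takes $(H_Q,S)$ to $(z,\tau)$. The image $\cM_\phi$ of $L^2_+$ lies in $H^2(\alpha)$, since $\hat f$ is bounded if $f\in L^2_+$ has compact support.

Let $\psi(P,x)$ be the $m\times r_j$ solution of $-\psi''+Q\psi=z\psi$ with $\psi(P,x+1)=\tau^{-1}\psi(P,x)$ and $\int_0^1\phi\psi\,dx=I_{r_j}$. It is meromorphic on $\cR$ and equals $\phi^*$ on $\partial\cR$. Put $\chi=\psi\,d\log\tau/dz$. For $s\in H^2(\alpha)$ define
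\begin{equation}
F_s(k,x)=\sum_{P\in\cR,\ z(P)=k^2}\chi(P,x)s(P),\qquad k\in\C_+.
\end{equation}
For $f\in L^2_+$ and $x\le0$, we compute the integral of $((H_Q(\tau)-z)^{-1}f_\tau)(x)\,d\tau/(2\pi i\tau)$ over $|\tau|=1$ by residues. The spectral projection of $H_Q(\tau)$ at $P$ has kernel $\psi(P,x)\phi(P,y)$, so we obtain
\begin{equation}\label{green}
((H_Q-k^2)^{-1}f)(x)=F_{\hat f}(k,x),\qquad f\in L^2_+,\ x\le0.
\end{equation}
We call a frame \emph{tame} if $\eta^m\fe\,\chi(P,0)$ and $\eta^m\fe\,\chi'(P,0)$ are bounded on $\cR$.

\begin{lemma}\label{l4.2}
Every $Q\in\Iso(Q_0)$ has a tame frame for which $\cM_\phi$ is primitive. The bounds are uniform in $Q$.
\end{lemma}
\begin{proof}
Let $\pi_P$ be the spectral projection of $Y(z,1)$ for the eigenvalue $\tau^{-1}$. Then $\fe\,\pi_P=\prod_{\tau_i\ne\tau}\tau(Y(z,1)-\tau_i^{-1})$ is holomorphic on $\cR$ and is $O((1+|z|)^m)$. The rows of
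\[
B(P,y)=\eta^m\fe\,\pi_PY(z,y)^{-1}\binom0{I_m}
\]
solve \eqref{row}, and they span its solution space for generic $P$. Their Cauchy data at $y=0$ are bounded. They decay at $+\infty$, so by \eqref{weyl} they are bounded in $L^2(0,1)$.

Let $\mathcal I_j$ be the space of $H^2(\D)$-functions with values in the row vectors over $L^2(0,1)$ that solve \eqref{row} at every point. It is closed and shift invariant, and it contains the rows of $B$. By the Beurling--Lax--Halmos theorem, $\mathcal I_j=H^2(\D)^{1\times r_j}\phi$, where $\phi$ is bounded and has orthonormal rows on $\partial\D$. This $\phi$ is unique up to a constant unitary factor. Since $\mathcal I_j$ is $\Gamma_j$-invariant, $\phi$ is automorphic, and so it is a frame.

Moreover, $B=A\phi$ with $A\in H^2$, and the boundary values show that $\sup\|A\|=\sup\|B\|$. By variation of constants, the Cauchy data at $0$ of $G(z,\cdot,y)$, $y>0$, are $\sum_P\pi_PY(z,y)^{-1}\binom0{I_m}$. Comparison with \eqref{green} gives $A=\eta^m\fe\binom{\chi(P,0)}{\chi'(P,0)}$. So $\phi$ is tame.

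Finally, let $\Theta$ be a common inner factor of $\cM_\phi$. Taking $f\in L^2(0,1)$ shows that the rows of $\Theta^{-1}\phi$ belong to $\mathcal I_j$. Then $\Theta^{-1}\in H^2$, so $\Theta$ is constant.
\end{proof}

For $p\in X_+$ let $\cO_p$ be the local ring of $X_+$ at $p$. The next lemma is a Paley--Wiener theorem for $L^2_+$.

\begin{lemma}\label{l4.3}
Let $\phi$ be a tame frame and $s\in H^2(\alpha)$. Then $F_s(\cdot,0)$ is of bounded type, and $t(s):=\mt F_s(\cdot,0)$ satisfies
\begin{equation}\label{types}
t(s)\le\delta,\qquad t(\tau s)=t(s)-1,\qquad t(\fd s)=t(s).
\end{equation}
Moreover, $s\in\cM_\phi$ if and only if $t(s)\le0$ and
\begin{equation}\label{res}
\sum_{P\text{ over }p}\Res_P\big(h\,\psi(\cdot,x)\,s\,d\tau/\tau\big)=0,\qquad p\in X_+,\ h\in\cO_p,\ x<0.
\end{equation}
\end{lemma}
\begin{proof}
For $x\le0$, tameness and \eqref{weyl} give
\[
|\fE(k)F_s(k,x)|\le C(1+|k|)^{2m}\sum_P|s(P)|.
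\]
The last sum has a harmonic majorant in $\C_+$. So $F_s(\cdot,x)$ is of bounded type and $t(s)\le\delta$. Next, $F_s(k,x)=\psi_-(k,x)F_s(k,0)$ and $F_{\tau s}(k,0)=F_s(k,-1)$. Together with \eqref{weyl} and $\mt d(k^2)=N$, this proves \eqref{types}.

Write $s=\hat f$ with $f\in L^2(\R)^m$, and fix $x<0$. Then
\[
((H_Q-z)^{-1}f)(x)=\frac1{2\pi i}\int_{\partial\cR}\omega_z,\qquad\omega_z(P)=\frac{\psi(P,x)s(P)}{z(P)-z}\,\frac{d\tau}\tau.
\]
We have $\fe\chi=(\partial_z\Dr)\psi$, and $\partial_z\Dr$ is holomorphic across $\partial\cR$. So $\psi$ is of Smirnov class near each boundary point, and hence bounded there. We may therefore apply the residue theorem on the relatively compact surfaces $\cR\cap\{|z(P)|<\rho\}$. The integrals over $|z(P)|=\rho$ and over the remainder of $\partial\cR$ are holomorphic for $|z|<\rho$. Consequently,
\[
\Phi(z)=((H_Q-z)^{-1}f)(x)-F_s(k,x)
\]
extends meromorphically to $\C$. Its principal parts are the residues of $\omega_z$ at the poles of $\psi\,d\tau$.

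If $f\in L^2_+$, then $\Phi=0$ and $t(s)\le0$ by \eqref{green}. The same applies to $\tau^is$ for every $i\ge0$. So for every polynomial $h(z,\tau)$, the residues of $h\psi s\,d\tau/\tau$ add up to zero over each fiber of $z$. Polynomials attain arbitrary jets at finitely many points of $\C^2$, and \eqref{res} follows.

Conversely, assume \eqref{res} and $t(s)\le0$. Then $\Phi$ is entire, and $\Phi(k^2)$ is of bounded type in $\C_+$. Since $x<0$, $F_s(i\kappa,x)$ decays exponentially, and so $\Phi(-\kappa^2)\to0$. By Krein's theorem $\Phi$ has type zero. It tends to zero on a ray, so $\Phi=0$. Thus $\kappa^2((H_Q+\kappa^2)^{-1}f)(x)\to0$ for every $x<0$. These functions converge to $f$ in $L^2$, so $f\in L^2_+$.
\end{proof}

\section{Classification and Connectedness Results}\label{s5}

Let $\widetilde\cO_p(\alpha)$ be the space of germs of sections of $\alpha$ at the points of $\cR$ over $p$, and let $\widetilde\cO_p$ be the corresponding ring of functions. A lattice is an $\cO_p$-submodule $L_p$ with $\widetilde\cO_pL_p=\widetilde\cO_p(\alpha)$. By Nakayama's lemma this agrees with the definition in Section~\ref{s1}. Lagrange interpolation in $\tau$ gives $\Delta\widetilde\cO_p\subset\cO_p$, and hence
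\begin{equation}\label{cond}
d(z)\,\widetilde\cO_p(\alpha)\subset L_p.
\end{equation}
So the lattices at $p$ form a locally closed subvariety of a finite union of Grassmannians. At a nonsingular point the only lattice is $\widetilde\cO_p(\alpha)$. The singular points lie over the zeros of $d$. A tail is a primitive invariant subspace of $H^2(\alpha)$ that contains some $\tau^nH^2(\alpha)$. Two triples are isomorphic if a flat unitary isomorphism of the bundles carries one to the other.

After these preparations we prove our principal result.

\begin{theorem}\label{t5.1}
Assume Hypothesis~\ref{h2.1}. To a triple $(\alpha,(L_p)_p,\cN)$ associate
\begin{equation}\label{Mdef}
\cM=\{s\in\cN\,|\,\text{the germ of $s$ at $p$ lies in $L_p$ for all }p\in X_+\}.
\end{equation}
Then $\cM$ is outgoing, and the map $(\alpha,(L_p)_p,\cN)\mapsto[\cM]$ is a bijection from the isomorphism classes of triples onto $\Iso(Q_0)/U(m)$.
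\end{theorem}
\begin{proof}
\emph{Step 1: Potentials and primitive subspaces.} Consider pairs $(\alpha,\cM)$, where $\cM\subset H^2(\alpha)$ is primitive and invariant. Each such $\cM$ is outgoing, so $[\cM]$ is defined by Theorem~\ref{t3.3}. Every class arises in this way, by Lemma~\ref{l4.2}.

Suppose $[\cM]=[\cM']$. Then a unitary operator intertwining $(z,\tau)$ maps $\cM$ onto $\cM'$. It is multiplication by a measurable unitary bundle map $u$ over $\partial\cR$. Lifting to $\partial\D$ and using primitivity gives $uH^2(\D)^{r_j}=H^2(\D)^{r_j}$. So $u$ is constant on each component, and it is a flat isomorphism. Thus $\Iso(Q_0)/U(m)$ is in bijection with the isomorphism classes of pairs. In particular, every pair is of the form $(\alpha,\cM_\phi)$ for a tame frame $\phi$.

\emph{Step 2: From pairs to triples.} Given a pair, let $L_p$ be the $\cO_p$-module generated by the germs of $\cM$, and put
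\begin{equation}\label{Ndef}
\cN=\{s\in H^2(\alpha)\,|\,\fd s\in\cM\}.
\end{equation}
Each $L_p$ is a lattice, since $\cM$ is primitive. Every germ in $L_p$ satisfies \eqref{res}. So \eqref{cond} and Lemma~\ref{l4.3} give
\begin{equation}\label{Nt}
\cN=\{s\in H^2(\alpha)\,|\,t(s)\le0\},
\end{equation}
and they show that $\cM$ is recovered by \eqref{Mdef}. The space $\cN$ is closed and invariant by \eqref{Ndef}. It contains $\cM$, so it is primitive. By \eqref{types} it contains $\tau^nH^2(\alpha)$ for $n\ge\delta$. Hence $\cN$ is a tail.

\emph{Step 3: From triples to pairs.} Let a triple be given, with $\tau^nH^2(\alpha)\subset\cN$, and define $\cM$ by \eqref{Mdef}. This space is closed and invariant. By \eqref{alg} and \eqref{cond}, it contains $\fd\cN$.

Fix $p=(z_p,\tau_p)\in X_+$ and $\sigma\in L_p$. Let $d_p\in\cB_N$ be $d$ divided by the largest possible power of $z-z_p$. By Lemma~\ref{l4.1}\,(ii) there is $s\in H^2(\alpha)$ such that $\tau^{n+N}d_ps$ agrees with $\sigma$ to high order over $p$ and vanishes to high order at the other points over $z_p$. This section lies in $\cN$, and by \eqref{cond} it lies in $\cM$. Its germ at $p$ is congruent to $\sigma$ modulo $(z-z_p)L_p$. By Nakayama's lemma, the germs of $\cM$ generate $L_p$.

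In particular, $\cM$ spans every fiber. Let $\Theta$ be its common inner factor. Since $\fd\cN\subset\cM$ and $\cN$ is primitive, $\fd\,\Theta^{-1}$ is bounded. So $\cM$ is primitive by \eqref{crit}.

It remains to identify the tail of $\cM$. The pair $(\alpha,\cN)$ has the lattices $\widetilde\cO_p(\alpha)$, by Lemma~\ref{l4.1}\,(ii). Step 2, applied to this pair, shows that $\fd s\in\cN$ if and only if $s\in\cN$. By \eqref{cond}, $\fd s\in\cM$ if and only if $\fd s\in\cN$. So the tail of $\cM$ is $\cN$, and Steps 2 and 3 are inverse to each other.
\end{proof}

The potential can be computed from the triple by the proofs of Theorem~\ref{t3.3} and Lemma~\ref{l3.2}. Let $Q^\alpha$ be a representative of $[H^2(\alpha)]$. These are the split potentials.

Next we describe the tails more concretely. Identify $H^2(\alpha)$ with $L^2_+$ by a frame of $Q^\alpha$. Let $\phi_+(k,x)$ be the decaying $m\times m$ solution of the row equation for $Q^\alpha$ with $\phi_+(k,0)=I_m$. For $\Im k\ge\kappa_0$, with $\kappa_0$ large, put
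\[
T(k)=e^{-ik}\phi_+(k,1),\qquad(\cF f)(k)=\int_0^\infty\phi_+(k,x)f(x)\,dx.
\]

\begin{lemma}\label{l5.2}
The tails are precisely the primitive spaces of the form
\begin{equation}\label{theta}
\{f\in L^2_+\,|\,\Theta^{-1}\cF f\text{ is bounded for }\Im k\ge\kappa_0\},
\end{equation}
where $\Theta$ is an $m\times m$ inner divisor of $e^{i\delta k}I_m$ in $\C_+$ such that $\Theta^{-1}T\Theta$ is bounded for $\Im k\ge\kappa_0$. The tail determines $\Theta$ up to a constant unitary right factor.
\end{lemma}
\begin{proof}
By \eqref{weyl} and the Paley--Wiener theorem,
\[
(\cF f)(k)=\int_0^\delta e^{ikt}((I+K)f)(t)\,dt+O(e^{-\delta\Im k}),
\]
where $K$ is a Hilbert--Schmidt Volterra operator in $L^2(0,\delta)$. In particular, $I+K$ is invertible. By the Beurling--Lax theorem, the spaces \eqref{theta} with $\Theta$ an inner divisor of $e^{i\delta k}I_m$ are thus exactly the closed spaces that contain $L^2(\delta,\infty)$ and whose image under $I+K$ is invariant under right translations. Moreover, $\Theta$ is essentially unique.

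Let $\cN$ be a tail, and let $\widetilde\chi$ belong to the tame frame with image $\cN$. If $s$ corresponds to $f$, then $s(P)=\phi(P,0)(\cF f)(k)$, where $\phi$ is the frame of $Q^\alpha$. Hence the function $F_s(k,0)$ in \eqref{Nt} equals $\big(\sum_P\widetilde\chi(P,0)\phi(P,0)\big)(\cF f)(k)$. The matrix in front has mean type at most $\delta$. So $\cN$ contains $L^2(\delta,\infty)$ and has the translation property, and it is of the form \eqref{theta}.

Finally, $S\cos(tH^{1/2})$ multiplies $\cF f$ by $e^{ik}\cos(tk)T(k)$. The scalar factor is bounded, and for $t=1$ so is its inverse. Thus \eqref{theta} is invariant if $\Theta^{-1}T\Theta$ is bounded. Conversely, assume invariance and choose $f$ with $\cF f=(k+i)^{-1}\Theta v+O(e^{-\delta\Im k})$ for a constant vector $v$. This gives $\Theta^{-1}T\Theta=O(k)$. Since $e^{i\delta k}\Theta^{-1}T\Theta$ is bounded, the Phragm\'en--Lindel\"of principle shows that $\Theta^{-1}T\Theta$ is bounded.
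\end{proof}

\begin{theorem}\label{t5.3}
Assume Hypothesis~\ref{h2.1}.\\
$(i)$ The map $\alpha\mapsto[H^2(\alpha)]$ induces a homeomorphism of $\prod_j\big(U(r_j)^{b_j}/U(r_j)\big)$ onto the set of split classes.\\
$(ii)$ All classes are split if and only if $X_+$ is nonsingular and $\delta=0$. More precisely, a proper lattice at $p$ exists if and only if $p$ is singular, and a proper tail exists for some $\alpha$ if and only if $\delta>0$.
\end{theorem}
\begin{proof}
$(i)$ The domain is compact and the map is bijective by Theorem~\ref{t5.1}. So it suffices to prove continuity. Let $\alpha_n\to\alpha$, and let $\phi_n$ be the frame of $Q^{\alpha_n}$ from Lemma~\ref{l4.2}, so that $\cM_{\phi_n}=H^2(\alpha_n)$. By \eqref{res} and Lemma~\ref{l4.1}\,(ii), $\psi_n\,d\tau$ is holomorphic on $\cR$. By \eqref{green}, $|F_s(i\kappa,0)|\le C\|s\|$ for all $s\in H^2(\alpha_n)$. Lemma~\ref{l4.1}\,(i) then gives, uniformly in $n$,
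\begin{equation}\label{chib}
\|\fd(P)\chi_n(P,0)\|\le C(1+\kappa)^{10}\quad\text{for generic }z(P)=-\kappa^2.
\end{equation}

The function $\mathfrak b=\tau\eta^m\partial_z\Dr$ is bounded on $\cR$. By tameness, $\mathfrak b\psi_n$ is uniformly bounded in $L^2(0,1)$, and its norm on $\partial\cR$ is $|\mathfrak b|$. Along a subsequence, $Q^{\alpha_n}\to Q$, while $\phi_n\to\phi$ and $\mathfrak b\psi_n\to\mathfrak b\psi$ locally uniformly on $\D$. In the limit, $\int_0^1\phi\psi\,dx=I_{r_j}$. Also $\|\phi\|\le1$ and $\|\psi\|\le1$ a.e.~on $\partial\cR$, as operators between $L^2(0,1)$ and $\C^{r_j}$. So the rows of $\phi$ are orthonormal there, and $\phi$ is a tame frame of $Q$ with bundle $\alpha$.

The form $\psi\,d\tau$ is holomorphic by the maximum principle. The bound \eqref{chib} persists in the limit, and it gives $t(s)\le0$ for all $s\in H^2(\alpha)$. By Lemma~\ref{l4.3}, $\cM_\phi=H^2(\alpha)$. So $Q$ represents $[H^2(\alpha)]$.

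$(ii)$ Let $e_i$ be the section of a trivial bundle that equals the $i$th coordinate vector where $r_j\ge i$ and is zero elsewhere. Locally, the $e_i$ generate a lattice at $p$. Its first coordinates form $\cO_p$, so it is proper if $p$ is singular. If $\delta=0$, then \eqref{types} and \eqref{Nt} show that there is no proper tail.

Let $\delta>0$, and let $\alpha$ be trivial. Let $\cN$ be the invariant subspace generated by the sections $\eta e_i$ and by $\tau^nH^2(\alpha)$, where $n\ge\delta$. It is a tail by \eqref{crit}. With $s_1$ denoting the first coordinate of $s$, put
\[
(\Lambda s)(k)=\fE(k)\sum_{z(P)=k^2}s_1(P)/\fe(P).
\]
Since $|\Lambda s|\le C\sum_P|s(P)|$, the map $\Lambda$ is bounded from $H^2(\alpha)$ to $(k+i)H^2(\C_+)$. For large $\kappa$ and every integer $l\ge0$,
\[
\sum_{z(P)=-\kappa^2}\frac{\tau^l}{\fe(P)}=-\frac1{2\pi i}\oint_{|t-e^{-\kappa}|=e^{-\kappa}/2}\frac{t^{l-1}\,dt}{\Dr(-\kappa^2,t)}=O(e^{-l\kappa}).
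\]
So $\Lambda s$ is divisible by $e^{i\delta k}$ if $s=a(z)\tau^l\eta e_i$ with $a\in\cB_l$. The same is true if $s\in\tau^nH^2(\alpha)$. Hence $|(\Lambda s)(i\kappa)|\le C\kappa e^{-\delta\kappa}\|s\|$ for all $s\in\cN$.

If $\cN$ were $H^2(\alpha)$, Lemma~\ref{l4.1}\,(i) would give $|\fE\,\fd(P)/\fe(P)|\le C\kappa^{11}e^{-\delta\kappa}$ at each of the $\ell/2$ points over $-\kappa^2$. Multiplying these inequalities and taking mean types yields $-(\ell/2-1)\delta\le-(\ell/2)\delta$. This contradicts $\delta>0$.
\end{proof}

For $m=1$ the curve $X_+$ is nonsingular, $\delta=0$, and $b_1$ is the number of open gaps. One recovers the classical torus, in the parametrization of \cite{SY97}.

\begin{theorem}\label{t5.4}
Assume Hypothesis~\ref{h2.1}. Then $\Iso(Q_0)$ is path connected.
\end{theorem}
\begin{proof}
The group $U(m)$ is compact and connected, and paths in the orbit space lift \cite[Theorem~II.6.2]{Br72}. So it suffices to treat $\Iso(Q_0)/U(m)$. The split classes form a path connected set by Theorem~\ref{t5.3}\,(i). By Lemma~\ref{l3.4}, it thus suffices to join the space $\cM$ in \eqref{Mdef} to $H^2(\alpha)$ by a path of outgoing subspaces with strongly continuous projections.

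\emph{Step 1: From $H^2(\alpha)$ to $\cN$.} Identify $H^2(\alpha)$ with $L^2_+$, and let $\cN_t$ be the closure of $\cN+L^2(t,\infty)$. These outgoing spaces decrease from $\cN_0=H^2(\alpha)$ to $\cN_\delta=\cN$, and they are continuous from the right. By \eqref{wave}, $\cN_{t-\ve}$ lies in the closed span of the spaces $\cos(sH^{1/2})\cN_t$, $0\le s\le\ve$. By Theorem~\ref{t3.3} and \eqref{wave}, these spans decrease to $\cN_t$ as $\ve\downarrow0$. So $\cN_t$ is also continuous from the left.

\emph{Step 2: From $\cN$ to $\cM$.} Use composition series of the modules $\widetilde\cO_p(\alpha)/L_p$, one singular point after another. This gives a finite or infinite chain of outgoing spaces $\cN=\cM_0\supset\cM_1\supset\cdots$ with intersection $\cM$. Each $\cM_{i-1}/\cM_i$ is one-dimensional, and $\tau\cos(tz^{1/2})$ acts on it by its value at a singular point $p_i$. If the chain is infinite, then $z(p_i)\to\infty$.

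Identify $\cM_{i-1}$ with $L^2_+$ by Theorem~\ref{t3.3}. Then $\cM_i$ is the kernel of an eigenfunctional $f\mapsto\int_0^\infty\varphi f\,dx$ of the operators $S\cos(tH^{1/2})$. Setting $t=0$, and differentiating twice at $t=0$, shows that the row vector $\varphi$ solves \eqref{row} at $p_i$. Conversely, every nonzero solution of \eqref{row} with $|\tau|<1$ defines an outgoing subspace of codimension one in $L^2_+$.

The generic solution spaces of \eqref{row} extend to a holomorphic vector bundle on $\widehat\cR$. First deform $\varphi$, through nonzero solutions at $p_i$, into the fiber of this bundle at a point $P$ over $p_i$. Then move $P$ to $\partial\cR$ along a path in $\{|z|\ge|z(p_i)|\}$, keeping $\varphi$ a continuous nonvanishing section. Such a path is obtained by lifting a path from $z(p_i)$ to $\Sigma$ until it first meets $\partial\cR$.

The unit vector $\nu_i=\varphi^*/\|\varphi\|\in\cM_{i-1}$ varies continuously. It tends weakly to zero as $|\tau|\to1$, because its squared norm on $(0,n)$ is $1-|\tau|^{2n}$. So the spaces $\cM_{i-1}\ominus\C\nu_i$ join $\cM_i$ to $\cM_{i-1}$.

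Concatenate these paths. If there are infinitely many, we must show that $\nu_i\to0$ weakly for every choice of $\nu_i$ on the $i$th path, at a point $P_i$, say. Any weak limit point lies in $\bigcap\cM_i=\cM$. For $f\in\cM$ and $a=\tau\sin(tk)/k$ with $0\le t\le1$, we have
\[
|(\nu_i,af)|=|a(P_i)|\,|(\nu_i,f)|\to0,
\]
since $z(P_i)\to\infty$. By Theorem~\ref{t3.3} and \eqref{wave}, the vectors $af$ span a dense subspace of $\cM$. So the limit point is zero.
\end{proof}

We close with the simplest case in which lattices and tails occur.

\begin{corollary}\label{c5.5}
Let $q_1,q_2$ be real periodic $L^2$ potentials with Floquet discriminants $u_1\ne u_2$. Then the following are equivalent.\\
$(i)$ Every potential in $\Iso(\diag(q_1,q_2))$ is diagonalized by a constant unitary matrix.\\
$(ii)$ The function $u_1-u_2$ has type exactly $1$, and all its zeros lie in the spectrum of $H_{q_1}$.
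\end{corollary}
\begin{proof}
Here $\cR=\cR_1\sqcup\cR_2$ and $H^2(\alpha)=H^2(\alpha_1)\oplus H^2(\alpha_2)$. By the case $m=1$, the split potentials are exactly the diagonalizable ones. The curve $X_+$ is singular precisely where $u_1=u_2\notin[-2,2]$. Moreover, $u_1-u_2=(\tau_1^{-1}-\tau_2^{-1})(1-\tau_1\tau_2)$ shows that $1-\delta/2$ is the type of $u_1-u_2$. Now apply Theorem~\ref{t5.3}\,(ii).
\end{proof}

\begin{remark}\label{r5.6}
Both conditions in Corollary~\ref{c5.5}\,(ii) can fail.

Let $q_2$ be nonconstant, put $E_0=\inf\sigma(H_{q_2})$, and let $q_1$ be a constant with $E_0<q_1<\int_0^1q_2\,dx$. Then $u_1>u_2$ at $E_0$, while $u_1<u_2$ near $-\infty$. So $X_+$ is singular. At a transversal crossing $P_1,P_2$ of the two components, the proper lattices are $\{s(P_1)=c\,s(P_2)\}$, $c\in\C\setminus\{0\}$.

Next, let $v\ne0$ be a real $L^2$ function supported in $[0,1/8]$. On $[0,1]$ put $q_1=v+v(\cdot-1/4)$ and $q_2=v+v(\cdot-1/2)$. Let $A$ and $A_0$ be the transfer matrices of $v$ over $[0,1/4]$ and $[0,1/8]$, and let $B$ be the free transfer matrix over $[0,1/4]$. Then
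\[
u_1-u_2=\tr(A^2B^2)-\tr(ABAB)=\det[A,B]=\det[A_0,B],
\]
which has type at most $3/4$. It is not identically zero. Otherwise all antiperiodic eigenvalues of $q_1$ would be double, like those of $q_2$, and $q_1$ would have period $1/2$ by Borg's theorem \cite{Bo46}. Hence $\delta\ge1/2$, and proper tails exist.
\end{remark}

\end{document}
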